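\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\Proj}{Proj}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\title{The web of canonical 3-folds by projection from a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Coughlan's theorem that K3 transitions connect 121 of the 137 families of canonical 3-folds in codimension $\le3$. Two determinantal formulas produce all but four edges of a spanning tree, and a test on monomials controls the singularities. The proof uses neither unprojection theory nor a computer. We also give a quick example of a K3 cone in codimension 4 with two different smoothings.
\end{abstract}

\section{Introduction}

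We work over $\CC$ with 3-folds of general type, embedded in weighted projective space by their canonical rings. The standard lists contain 137 families in codimension $\le3$. Of these, 119 are complete intersections \cite[15.1, 15.4, 18.16]{F}, \cite{CCC}, and 18 are Pfaffian \cite[Theorem 1.1]{BKZ}. The general 3-fold in each family is quasismooth with $K=\Oh(1)$, and has finitely many orbifold points, all terminal.

We also use the 95 families of K3 hypersurfaces and the 84 families in codimension 2 \cite[\S13]{F}, together with $S_{2,2,2}\subset\PP^5$. Their general members are quasismooth, with finitely many orbifold points, of type $\frac1r(a,-a)$. Like \cite{C}, we take all these lists as given.

\subsection{K3 transitions}
The following notion is due to Coughlan \cite{C}. Degenerate $X$ to a 3-fold $X_0$ with an elliptic singularity $P$, whose weighted tangent cone is the affine cone over a quasismooth K3 surface $S$. Let $Z\to X_0$ be the weighted blowup of $P$, and let $Y_0$ be the canonical model of $Z$. If $Y_0$ deforms to a quasismooth canonical 3-fold $Y$, we have a \emph{K3 transition} $X\to Y$ in $S$.

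\subsection{The web}
Our aim is the main theorem of \cite{C}, which is Theorem 1.3 there.

\begin{thm}\label{web}
K3 transitions join 121 of the 137 families of canonical 3-folds in codimension $\le3$ into a connected graph.
\end{thm}

The original proof finds candidates by a database search on Hilbert series. It then realises them by about 130 unprojection computations, recorded in separate tables. We know of no other proof.

Here we write down $X_0$ and project from $P$. The formula
\[
X_0\colon\ sf=F,\ sg=G\qquad\dashrightarrow\qquad Y_0\colon\ fG=gF
\]
gives 102 of the 120 edges of a spanning tree, and its $2\times3$ analogue gives 14 more. We never have to locate the singular points of $X_0$ or $Y_0$. Two lemmas, proved once, reduce the work for each edge to arithmetic with degrees and weights, and all the data needed for that arithmetic is printed below. The tables were compiled by hand and have not been collated with the online tables of \cite{C}. The number of families in each codimension agrees with \cite{C}.

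\subsection{Smoothings}
We add a short proof of the other result of \cite{C}, Theorem 1.2 there. Our surfaces are different from the genus 4 examples of \cite[\S5]{C}.

\begin{thm}\label{two}
There are quasismooth K3 surfaces in codimension 4 whose projective cone deforms to two topologically distinct quasismooth Fano 3-folds. The induced smoothings of the affine cone have topologically distinct Milnor fibres.
\end{thm}

Section \ref{props} contains the two lemmas. Section \ref{ci} treats most of the complete intersections, and Section \ref{rest} finishes the proof of Theorem \ref{web}. Section \ref{smooth} proves Theorem \ref{two}.

\subsection{Acknowledgements}
The displayed formula is Reid's $Ax-By$ trick \cite{Ki}, which \cite[\S3]{C} applies to hypersurfaces. Its $2\times3$ analogue is the classical rolling factors format. Section \ref{double} rewrites two toric constructions from \cite[\S4.2]{C}. Lemma \ref{sing} rests on the standard toric computation of discrepancies \cite{YPG}, \cite[\S3]{CG}; for testing at coordinate points, compare \cite[Lemma 1]{BPT}. Section \ref{smooth} adapts the double covers that Coughlan and Sano \cite[\S4.4]{CS} use in codimension 5.

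\section{First properties}\label{props}

A \emph{member} of a family is any 3-dimensional scheme defined by equations of the given format and degrees. Its coordinate ring $R$ is Gorenstein with $\omega_R=R(1)$, and it deforms flatly to the general member when we vary the equations or the matrix entries. For complete intersections we allow extra coordinates, each cancelled by an extra equation of the same degree.

Suppose that a member is quasismooth at a point $Q$. Then this deformation of its affine cone is locally trivial there, equivariantly for the stabiliser of $Q$. Comparing with the general member gives:
\begin{equation}\label{persist}
\text{a quasismooth orbifold point of a member is an isolated orbifold point, and is terminal.}
\end{equation}

From now on, $s$ is a coordinate of weight 1 and $P$ is its coordinate point. We give the other coordinates positive \emph{local weights} $\alpha$. The \emph{order} of a form is its lowest $\alpha$-degree after setting $s=1$.

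\begin{lemma}\label{trans}
Let $X_0\ni P$ be a member of the family $X$. Assume the following.
\begin{enumerate}
\item[(a)] The lowest order terms of some equations of $X_0$ define a quasismooth K3 surface $S\subset\PP(\alpha)$.
\item[(b)] $X_0\setminus P$ has canonical singularities and finitely many orbifold points.
\item[(c)] There are forms $h_i$ of order $\ge\deg h_i$ with no common zero on $X_0\setminus P$, whose terms of order $\deg h_i$ have no common zero on $S$.
\item[(d)] The $h_i$ map the cone over $X_0$ to the cone over a scheme $Y_0$ with equations in the format of the family $Y$. This map is an isomorphism over the complement of a closed set of dimension $\le3$.
\end{enumerate}
Then there is a K3 transition $X\to Y$ in $S$.
\end{lemma}

\begin{proof}
The weighted tangent cone at $P$ has dimension 3 and lies in the cone over $S$, which is integral. So the two are equal. Let $\sigma\colon Z\to X_0$ be the weighted blowup. Near $S$, it is the $\CC^*$-quotient of a 4-fold with a function $u$ of weight $-1$, whose zero scheme is the smooth punctured cone over $S$. Thus the singularities of $Z$ along $S$ are terminal points $\frac1r(a,-a,-1)$, and by (b), $Z$ has canonical singularities. Since $K_S=0$, adjunction gives $K_Z=\sigma^*K_{X_0}-S$.

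Every component of the cone over $Y_0$ has dimension $\ge4$. So by (d), $Y_0$ is a member of $Y$, irreducible and generically reduced. Being Cohen--Macaulay, its coordinate ring $R$ is a domain. By (c), the $h_i$ are pluricanonical sections on $Z$ without common zeros. Hence the canonical ring $R'$ of $Z$ is finite over $R$, and by (d) it has the same fraction field. The conductor $\mathfrak c\subset R$ satisfies
\[
\mathfrak c(1)=\operatorname{Hom}_R(R',\omega_R)=\omega_{R'}=R'(1).
\]
It therefore contains a nonzero element of degree 0, so $R=R'$. Thus $Y_0$ is the canonical model of $Z$. Finally, $X_0$ and $Y_0$ deform to $X$ and $Y$ because they are members.
\end{proof}

The next lemma verifies (b). Let $X_0$ be defined by equations $E_1,\dots,E_c$ with the degrees of a complete intersection family $X$, where $E_j$ is a general linear combination of a set $L_j$ of monomials. Call a coordinate $z$ \emph{good} if we can choose from each $L_j$ a monomial $z^k$ or $z^kz_j$, with $k\ge0$, so that the $z_j$ which occur are distinct coordinates other than $z$.

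\begin{lemma}\label{sing}
Suppose that every point of $X_0\setminus P$ has a nonzero good coordinate, and that
\begin{enumerate}
\item[(H)] on each coordinate subspace of codimension $k\ge1$, fewer than $k$ of the $E_j$ vanish identically.
\end{enumerate}
Then $X_0$ is a member of $X$ and satisfies (b).
\end{lemma}

\begin{proof}
Let $z$ be good, let $U$ be the open set $z\ne0$ of affine space, and let $C\subset U$ be defined by the $E_j$. On each torus orbit, $L_j$ is either identically zero or free of base points. By Bertini's theorem and (H), $C$ is a reduced complete intersection and all its components meet the open orbit. In particular, $X_0$ is a member.

Take a toric resolution of $U$ on which the mobile parts of the $L_j$ are free. Their general members cut out a resolution of $C$. The Poincar\'e residue generates $\omega_C$. In the divisor of its pullback, the toric divisor with valuation $v$ has coefficient
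\[
-1+\sum_{\text{coordinates }x}v(x)-\sum_jv(L_j),\qquad\text{where } v(L_j)=\min_{m\in L_j}v(m).
\]
Since $v(z)=0$, either $v(L_j)=0$ or $v(L_j)\le v(z_j)$. So this integer is negative only if every coordinate with $v>0$ is some $z_j$ with $v(L_j)>0$. The corresponding $E_j$ would then vanish on the subspace defined by these coordinates, contrary to (H). Hence the residue is regular on the resolution, and $C$ is normal with canonical singularities. The same follows for $X_0$ at its points with trivial stabiliser.

Now let $O\subset U$ be a torus orbit whose points have nontrivial stabiliser in $\CC^*$. Its closure contains the $z$-axis. The equations vanishing on $O$ contain the monomials $z^kz_j$, so their differentials are independent on the punctured $z$-axis, and hence on a dense open subset $O'\subset O$. These differentials are conormal to $O$. The other equations are independent general members of free systems on $O$. They cut $O$ transversally, and every component of the intersection meets $O'$. So $C$ is smooth at the general point of each component of $C\cap O$. By \eqref{persist}, each such component is a single terminal point of $X_0$.
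\end{proof}

\section{Building the web}\label{ci}

We write $6,8|112234$ for the family $X_{6,8}\subset\PP(1,1,2,2,3,4)$, and put weights with two digits in brackets.

\subsection{Splitting a degree}\label{split}
Let $Y\subset\PP(w)$ be a complete intersection family. Write one of its degrees as $p+q+1$, and let $\mathbf d$ be the list of its other degrees. Choose general forms $f,F,g,G$ on $\PP(w)$ of degrees $p,p+1,q,q+1$, and general forms $\Phi$ of degrees $\mathbf d$. Set
\begin{align*}
X_0&=(\Phi=0,\ sf=F,\ sg=G)\subset\PP(1,w),\\
Y_0&=(\Phi=0,\ fG=gF)\subset\PP(w),\\
S&=(\Phi=f=g=0)\subset\PP(w).
\end{align*}
Thus, after cancelling degrees against equal weights,
\begin{equation}\label{rule}
X=(\mathbf d,p+1,q+1\,|\,1,w)\qquad\text{and}\qquad S=(\mathbf d,p,q\,|\,w).
\end{equation}
For example, $Y=6,8|112234$ and $(p,q)=(2,3)$ give $X=8|11122$ and $S=8|1124$.

Families 1 and 2 are $X_{2,2,4}$ and $X_{2,3,3}$ in $\PP^6$. Tables \ref{t1} and \ref{t2} list families 3 to 103. Each comes with a choice of $(p,q)$ and the result of \eqref{rule}. In every entry, $X$ is an earlier family and $S$ is one of the listed K3 surfaces.

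\begin{table}[p]\footnotesize
\[\begin{array}{rllrl@{\qquad}rllrl}
&Y&p,q&X&S&&Y&p,q&X&S\\\hline
3&2,5|111111&1,3&1&2,3|11111 &3&2,5|111111&2,2&2&2,2,2|111111\\
4&3,4|111111&1,2&2&2,3|11111 &5&3,3,3|1111112&1,1&2&3,3|11112\\
6&2,2,6|1111113&2,3&1&2,2,2|111111 &7&6|11111&1,4&3&4|1111\\
8&3,5|111112&1,1&3&5|1112 &9&4,4|111112&1,2&4&4|1111\\
10&2,8|111114&3,4&3&2,3|11111 &11&3,3,4|1111122&1,1&4&3,4|11122\\
12&7|11112&1,5&7&5|1112 &13&10|11115&4,5&7&4|1111\\
14&3,6|111122&1,1&7&6|1122 &15&4,5|111122&1,2&8&5|1112\\
16&4,6|111123&1,2&7&6|1113 &17&3,8|111124&3,4&8&3,3|11112\\
18&3,4,4|1111222&1,1&9&4,4|11222 &19&4,4,4|1111223&1,2&9&4,4|11123\\
20&8|11122&1,6&12&6|1122 &21&9|11123&2,6&12&6|1113\\
22&12|11126&5,6&12&5|1112 &23&4,6|111222&1,2&14&6|1122\\
24&4,7|111223&1,2&12&7|1123 &25&5,6|111223&2,2&14&6|1113\\
26&6,6|111233&2,3&16&6|1113 &27&3,10|111225&4,5&14&3,4|11122\\
28&4,10|111235&4,5&16&4,4|11123 &29&4,4,4|1112222&1,2&18&4,4|11222\\
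30&4,4,5|1112223&2,2&18&4,4|11123 &31&4,4,6|1112233&1,2&16&4,6|11233\\
32&10|11223&2,7&20&7|1123 &33&12|11234&3,8&21&8|1124\\
34&14|11227&6,7&20&6|1122 &35&16|11238&7,8&21&7|1123\\
36&6,6|112223&2,3&23&6|1122 &37&4,8|112223&1,2&20&8|1223\\
38&6,7|112233&1,5&26&5,6|12233 &39&4,9|112233&1,2&21&9|1233\\
40&6,8|112234&2,3&20&8|1124 &41&4,10|112225&4,5&23&4,4|11222\\
42&6,9|112334&2,3&21&9|1134 &43&4,12|112236&1,2&22&12|1236\\
44&6,10|112335&4,5&26&4,6|11233 &45&4,4,6|1122223&1,2&23&4,6|12223\\
46&4,5,6|1122233&2,2&23&4,6|11233 &47&4,6,6|1122333&1,2&26&6,6|12333\\
48&5,6,6|1122334&1,3&26&6,6|12234 &49&6,6,8|1123345&3,4&26&6,6|11235
\end{array}\]
\caption{Targets with $p_g\ge2$}\label{t1}
\end{table}

\begin{table}[p]\footnotesize\setlength{\arraycolsep}{3pt}
\[\begin{array}{rllrl@{\qquad}rllrl}
&Y&p,q&X&S&&Y&p,q&X&S\\\hline
50&12|12233&2,9&32&9|1233 &51&15|12335&5,9&44&9|1233\\
52&16|12345&4,11&33&11|1235 &53&18|12239&8,9&32&8|1223\\
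54&22|1234(11)&10,11&33&10|1234 &55&6,8|122233&2,5&36&5,6|12233\\
56&6,9|122333&2,6&38&6,6|12333 &57&6,10|122235&4,5&36&4,6|12223\\
58&6,10|122334&2,3&32&10|1234 &59&8,10|122345&3,4&32&10|1225\\
60&6,12|122345&1,4&33&12|2235 &61&6,12|123344&2,3&33&12|1344\\
62&4,14|122237&1,2&34&14|2237 &63&9,10|123345&4,5&42&9|1233\\
64&6,13|123345&4,8&42&6,8|12335 &65&8,12|123445&3,4&33&12|1245\\
66&6,14|122347&2,3&34&14|1247 &67&10,12|123456&4,5&33&12|1236\\
68&6,16|123348&7,8&42&6,7|12334 &69&6,18|123359&8,9&44&6,8|12335\\
70&4,6,6|1222233&1,2&36&6,6|22233 &71&5,6,6|1222333&2,2&36&6,6|12333\\
72&6,6,6|1222334&2,3&36&6,6|12234 &73&6,6,6|1223333&2,3&47&6,6|12333\\
74&6,6,7|1223334&2,3&38&6,7|12334 &75&6,6,8|1223344&2,3&40&6,8|12344\\
76&6,7,8|1223345&3,4&38&6,7|12235 &77&6,8,9|1233445&3,4&42&6,9|12345\\
78&6,8,10|1233455&3,4&44&6,10|12355 &79&18|23345&2,15&52&15|3345\\
80&20|23455&4,15&52&15|2355 &81&30|2345(15)&14,15&52&14|2345\\
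82&6,12|223334&2,3&50&12|2334 &83&8,12|223345&3,4&50&12|2235\\
84&6,14|222337&6,7&55&6,6|22233 &85&6,15|233345&2,3&51&15|3345\\
86&10,12|233445&3,8&63&8,10|23445 &87&10,12|223455&4,5&60&12|2235\\
88&8,15|233455&3,4&51&15|2355 &89&10,14|223457&6,7&59&6,10|22345\\
90&6,18|223349&2,3&53&18|2349 &91&12,16|234567&6,9&67&9,12|23457\\
92&10,18|234567&6,11&67&10,11|23457 &93&12,18|234569&8,9&67&8,12|23456\\
94&8,22|23445(11)&3,4&54&22|245(11) &95&6,6,6|2222333&2,3&70&6,6|22233\\
96&6,6,8|2223334&2,3&55&6,8|22334 &97&6,6,10|2223345&4,5&72&6,6|22233\\
98&6,8,10|2233445&2,3&59&8,10|23445 &99&8,9,10|2334455&3,4&63&9,10|23455\\
100&8,10,12|2344556&3,4&67&10,12|24556 &101&9,10,12|2334567&2,6&67&10,12|33457\\
102&10,11,12|2345567&4,6&67&10,12|23557 &103&10,12,14|2345678&6,7&67&10,12|23458
\end{array}\]
\caption{Targets with $p_g\le1$}\label{t2}
\end{table}

\subsection{Every entry is a transition}
Apply Lemma \ref{trans} with $\alpha=w$, taking the $h_i$ to be the coordinates of $\PP(w)$. Condition (a) holds because $S$ is general in its family, and (c) is clear. For (d), we recover $s=F/f=G/g$ away from the cone over $S$. It remains to check the hypotheses of Lemma \ref{sing}.

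\paragraph{Condition (H).}
The section $s=0$ of $X_0$ is also the section $s=0$ of a general member of $X$. The cone over that general member is an isolated complete intersection singularity of dimension 4, so it is factorial \cite[XI, 3.14]{SGA}. As $s$ has degree 1, it is prime. Thus the section is an integral surface, and $X_0$ is an integral 3-fold. By (d), $Y_0$ is integral too. The equations of $Y_0$ have no linear terms, so no coordinate vanishes on $Y_0$, and hence none vanishes on $X_0$. But if (H) failed on a coordinate subspace, the remaining equations would cut out a 3-fold inside it, which would be $X_0$.

\paragraph{Good coordinates.}
The equations express the cancelled coordinates in terms of the others. So it suffices to show that each uncancelled coordinate $z\ne s$ is good. Let $r$ be its weight. From a cancelled equation, choose the coordinate that it cancels. From an equation of degree divisible by $r$, choose a power of $z$.

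The following list covers all remaining cases. For each source $X$, the entry $(r\colon a,b,\dots)$ gives the weights of distinct uncancelled coordinates $z_j\ne s$, one for each degree of $X$ not divisible by $r$, taken in order.
\[\begin{array}{l@{\quad}l@{\qquad\quad}l@{\quad}l}
8&(2\colon1,1) &54&(3\colon4),\ (4\colon2)\\
12,14,18,21&(2\colon1) &55&(3\colon2)\\
16,32,47&(3\colon1) &59&(3\colon2,4),\ (4\colon2),\ (5\colon3)\\
38&(2\colon1),\ (3\colon1) &60&(4\colon2),\ (5\colon s,2)\\
40&(3\colon2),\ (4\colon2) &63&(2\colon3),\ (3\colon4),\ (4\colon5,2),\ (5\colon4)\\
42&(2\colon1),\ (4\colon2,1) &67&(3\colon4),\ (4\colon2),\ (5\colon2),\ (6\colon4)\\
44&(3\colon1),\ (5\colon1) &70&(3\colon s)\\
51&(2\colon3) &72&(4\colon2,2,2)\\
52&(3\colon4),\ (5\colon s)
\end{array}\]
In the three places marked $s$ we take $z_j=s$ instead. This affects the targets 79, 80, 81, 87 and 95. In each of them the equation concerned is $sg=G$, and $g$ contains a power of $z$, so the required monomial is present.

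Thus families 1 to 103 form a connected graph.

\section{The remaining K3 transitions}\label{rest}

\subsection{Two double covers}\label{double}
Take coordinates $s,z_2,z_3,z_4,x,v$ of weights $1,2,3,4,m,n$, and write $z=(z_2,z_3,z_4)$. For $(m,n,e)=(5,10,6)$ or $(4,3,12)$, define
\[
X_0\colon\quad v^2=s^2G_{2n-2}+sG_{2n-1}+G_{2n},\qquad \Phi_e(z,x,sx,vx)=0,
\]
where $G_i(z,x)$ and $\Phi_e$ are general forms of the indicated degrees. Let $\alpha=(2,3,4,m+1,n-1)$ and $h=(z,x,y,t)$, with $y=sx$ and $t=vx$. Then
\begin{align*}
Y_0&\colon\quad t^2=y^2G_{2n-2}+xyG_{2n-1}+x^2G_{2n},\qquad \Phi_e(z,x,y,t)=0,\\
S&\colon\quad v^2=G_{2n-2}(z,0),\qquad \Phi_e(z,0,x,vx)=0.
\end{align*}
Condition (c) holds because $z=x=0$ forces $v=0$. For (d), the map is an isomorphism where $x\ne0$, and the two equations of $Y_0$ stay coprime on $x=0$.

Next we check (a). In the first case, eliminating $x$ leaves the general K3 surface $18|2349$. In the second, eliminating $z_4$ leaves a surface $12|2235$, general in a linear system containing $z_2^6$, $v^6$, $z_3^4$ and $x^2z_2$. It is quasismooth away from the $x$-point by Bertini's theorem, and at that point because of $x^2z_2$.

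For (b) we use Lemma \ref{sing}. Each equation of $X_0$ contains three pairwise coprime monomials, which gives (H). The coordinates $z_2,z_3,z_4,x$ are good. Besides pure powers, use $z_3^6z_2$, $z_4z_2$ and $xs$ in the first case, and $z_4z_2$ and $xz_2$ in the second.

We obtain two new families, with transitions
\[
6,20|12345(10)\ \to\ \text{family 81}\qquad\text{and}\qquad\text{family 61}\ \to\ 12,14|234457.
\]

\subsection{Fourteen Pfaffian targets}\label{pf}
A $5\times5$ skew matrix can be split into an entry $x$, a $2\times3$ block $N$ and a vector $b$ with three entries. With suitable signs, its Pfaffian equations are
\begin{equation}\label{pfaff}
\textstyle\bigwedge^2N=xb,\qquad Nb=0.
\end{equation}
The degrees of these five equations determine the degrees of all the entries.

Choose three coordinates $y_1,y_2,y_3$ of $\PP^6(w)$, of weights $p_1\le p_2\le p_3$. Let $A_i$ and $b_i$ be general forms of degrees $p_i+1$ and $d-p_i$. Define $Y_0$ by \eqref{pfaff}, where $x=0$ and $N$ has rows $(y_i)$ and $(A_i)$. Its equations have degrees $d$, $d+1$ and $p_i+p_j+1$. Set
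\begin{align*}
X_0&=\bigl(sy_i=A_i\ (i=1,2,3),\ \textstyle\sum b_iy_i=0\bigr)\subset\PP(1,w),\\
S&=\bigl(y_1=y_2=y_3=\textstyle\sum b_iA_i=0\bigr)\subset\PP(w).
\end{align*}
We use the following data.
\[\begin{array}{llrrll}
Y&p_1,p_2,p_3&d&X&S&\text{four degrees}\\\hline
3,3,4,4,4|1111112&1,1,2&3&2&4|1111&1,2,2,2\\
3,4,4,4,5|1111122&1,1,2&4&4&5|1112&2,2,3,2\\
4,4,4,5,5|1111222&1,2,2&4&11&5|1112&2,2,3,2\\
4,4,5,5,6|1111223&1,2,2&5&8&6|1113&2,3,3,3\\
4,5,5,6,6|1112223&1,2,3&5&15&6|1122&3,3,2,2\\
4,5,6,6,7|1112233&1,2,3&6&16&7|1123&3,4,2,3\\
5,5,6,6,6|1112233&2,2,3&5&15&6|1113&2,3,3,3\\
5,6,6,6,7|1122233&2,2,3&6&23&7|1123&3,3,4,3\\
6,6,6,7,7|1122333&2,3,3&6&31&7|1123&3,3,4,3\\
6,6,7,7,8|1122334&2,3,4&6&25&7|1123&3,4,2,3\\
6,7,8,9,10|1123345&2,3,4&9&21&10|1135&4,5,3,5\\
7,8,8,9,10|1223345&3,3,4&9&39&10|1225&5,4,4,5\\
8,9,9,10,10|1233445&3,4,5&9&42&10|1234&5,4,6,4\\
8,9,10,10,11|1233455&3,4,5&10&44&11|1235&5,4,6,5
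\end{array}\]
Again take $\alpha=w$, and let $h$ be the projection. Condition (c) is clear, and (d) holds because $s=A_i/y_i$ away from the cone over $S$.

For (a), note that $\sum b_iA_i$ vanishes on $X_0$. We claim that on $y_1=y_2=y_3=0$ it is a general form of degree $d+1$. The image of the differential of $(A,b)\mapsto\sum b_iA_i$ is the degree $d+1$ part of the ideal $(A,b)$. The last column lists the degrees of four of the six forms $A_i,b_i$. They are multiples of the respective weights of $S$, and their sum $D$ is less than $2(d+1)$. Specialise these four forms to powers of the four coordinates. The quotient ring then vanishes in all degrees above $D-(d+1)$, and so in degree $d+1$. Hence the differential is onto, which proves the claim.

For (b) we use Lemma \ref{sing}. In every row, $\sum b_iy_i$ contains two coprime monomials, each $sy_i-A_i$ contains four pairwise coprime monomials, and $sy_3-A_3$ contains five. Among any $k$ equations, one therefore contains $k+1$ pairwise coprime monomials, and (H) follows.

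Every coordinate $z\ne s$ whose weight $r$ occurs in $X$ is good. From $\sum b_iy_i$ choose $z^ky_i$, where $p_i\equiv d\bmod r$. From $A_i$ choose $z^k$ if $r$ divides $p_i+1$. Otherwise choose $z^kz_i$, where the weight of $z_i$ is the remainder of $p_i+1$ modulo $r$. The weights $w$ supply enough distinct coordinates in all but one case. That case is $X=39$ with $r=3$, and there we give $z_1,z_2,z_3$ the weights $1,4,2$.

So all fourteen rows are K3 transitions.

\subsection{Two Pfaffian sources}\label{sources}
Let $m=1$ or $2$. Take coordinates $s,x,t_1,\dots,t_5$, where $x$ and $t_5$ have weight $m$ and the rest have weight 1. Define $X_0$ by \eqref{pfaff}, where $N(x,t)$ is general with rows of degrees $m$ and $2$, and $b=s\,l(t)+q(x,t)$ for general vectors $l$ and $q$ of degrees 1 and 2. The two families are
\[
3,3,3,3,4|1111111\qquad\text{and}\qquad4,4,4,4,4|1111122.
\]
Away from the $s$-axis, the entries of $N$ and $b$ move without base points, and $x$ is a coordinate. By generic smoothness, the matrix is transverse there to the cone over $\operatorname{Gr}(2,5)$ and misses its vertex. So $X_0\setminus P$ is quasismooth, and (b) follows from \eqref{persist}.

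Give $x$ the local weight $m+1$, and let each $t_i$ keep its weight. The lowest order terms define
\[
S\colon\quad\textstyle\bigwedge^2N_0=xl,\quad N_0l=0,\qquad\text{where }N_0=N(0,t).
\]
The same argument shows that $S$ is quasismooth wherever some coordinate of weight 1 is nonzero. Elsewhere $l=0$, so $\bigwedge^2N_0=0$, which forces $t=0$. At this remaining point the first three equations eliminate three coordinates, leaving a point $\frac1{m+1}(1,m)$. Thus $S$ is quasismooth, and it is a K3 surface by adjunction. This proves (a).

Take $h=(t,x,y)$ with $y=sx$, so that (c) is clear. The target is the complete intersection $Y_0\colon\bigwedge^2N=yl+xq$, and $h$ is an isomorphism where $x\ne0$. The locus $x=0$ in $Y_0$ is a surface. Indeed, where $y\ne0$ it is an open subset of $S$, and where $y=0$ it is the locus $\operatorname{rank}N_0\le1$ in a weighted $\PP^4$. This proves (d), and gives transitions to families 5 and 19 respectively.

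\begin{proof}[Proof of Theorem \ref{web}]
Section \ref{ci} connects 103 families. Sections \ref{double}, \ref{pf} and \ref{sources} attach 2, 14 and 2 more. The total is 121: there are 18 hypersurfaces, 54 families in codimension 2 and 49 in codimension 3.
\end{proof}

\section{A K3 cone with two smoothings}\label{smooth}

\begin{proof}[Proof of Theorem \ref{two}]
Let $V\subset\PP^7$ be either $\PP^1\times\PP^1\times\PP^1$ or a smooth $(1,1)$ divisor in $\PP^2\times\PP^2$. Both have the sextic del Pezzo surface $D$ as a hyperplane section $l_0=0$. Fix two general linear forms on $D$, and extend them generally to $l_1,l_2$ on $V$. Double the grading of the coordinate ring $R_V$ and set
\[
W=\Proj R_V[x_0,x_1,x_2]/(x_i^2-l_i),\qquad\deg x_i=1.
\]
The divisor $l_0l_1l_2=0$ has simple normal crossings, so $W$ is quasismooth, with six points $\frac12(1,1,1)$. Adjunction gives $K_W=\Oh(-4+3)$, so $W$ is Fano. Its section $x_0=0$ is a quasismooth K3 surface $S\subset\PP(1,1,2,2,2,2,2)$ of codimension 4, and $S$ is the same for both choices of $V$.

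Now sweep out the cone \cite{P}. In the projective cone over $W$, with cone variable $\xi$, the pencil $x_0=\tau\xi$ deforms the projective cone over $S$ to $W$. It induces a smoothing of the affine cone, with Milnor fibre $W\setminus S$.

This fibre is a $(\mathbb Z/2)^2$-cover of $V\setminus D$, branched along $l_1l_2=0$. Each branch divisor is a sextic del Pezzo surface minus an elliptic curve, so it has Euler number 6. The two meet in an elliptic curve minus six points. Therefore
\[
e(W\setminus S)=4\bigl(e(V)-6\bigr)-2\cdot6-2\cdot6-6.
\]
Since $e(V)$ is 8 or 6, the two Milnor fibres have Euler numbers $-22$ and $-30$. Adding $e(S)$ shows that the two Fano 3-folds also have different Euler numbers.
\end{proof}

\end{document}
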